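# Extensive hysteretic uncertainty relation for systems with broken time-reversal symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** The hysteretic thermodynamic uncertainty relation limits the precision of the sum of a current and its counterpart in the time-reversed process. This relation and its known sharpenings grow exponentially with the total dissipation, so they do not constrain long-time currents. We prove that, for time-integrated currents in a Markov process with decaying correlations, the precision grows at most linearly with the total dissipation. The result allows odd variables, odd fields and arbitrary driving. Its prefactor depends only on the irreversibility accumulated over a correlation time. The optimal prefactor tends to one when this quantity is small, and we determine its exact exponential growth rate when it is large. We illustrate the bound with a charged particle in a magnetic field and with a two-channel pump.

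## 1. Introduction

The thermodynamic uncertainty relation states that a steady current $j$ obeys $\langle j\rangle^2/\mathrm{Var}(j)\le\sigma/2$, where $\sigma$ is the entropy production rate and $k_B=1$ [1, 2]. It can fail under time-dependent driving [3], in a magnetic field [4] and for inertial motion [5], where the violation can be exponentially large [6].

Proesmans and Horowitz [7] covered all these cases by adding to a current $J_T$ its counterpart $\tilde J_T$ in the time-reversed process. They proved
$$
\Pi\equiv\frac{\langle J_T+\tilde J_T\rangle^2}{\mathrm{Var}(J_T)+\mathrm{Var}(\tilde J_T)}\le e^{\bar{\mathcal R}}-1,\qquad \bar{\mathcal R}=\frac{\mathcal R+\tilde{\mathcal R}}2, \tag{1}
$$
where $\mathcal R$ and $\tilde{\mathcal R}$ are the entropy productions of the two processes, up to boundary terms. Bounds of this type follow from the fluctuation theorem [8, 9]. They have since been brought to tight forms [10–13], including one that uses the whole distribution of entropy production [14].

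All these bounds have a limitation already noted in [7]. In a steady state $\Pi$ grows linearly with the duration $T$, whereas the bounds grow exponentially. Extensive bounds are known for time-symmetric periodic driving with even variables [15, 11]. Their extensions to asymmetric driving or inertia replace the entropy production by a different divergence [11, 16], add kinetic terms [17], or bound a response instead of the mean current [6, 18]. A per-period version of Eq. (1) has been tested on an electron pump [19], but we will see that it is false in general.

Here we remove this limitation. Divide $[0,T]$ into any $n$ windows. Let $\mathcal R_k$ and $\tilde{\mathcal R}_k$ be the analogues of $\mathcal R$ and $\tilde{\mathcal R}$ for window $k$. Let $1-\kappa_k$ be the maximal correlation between the states at its two ends in the forward process. We show that every time-integrated current satisfies
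$$
\Pi\le\sum_{k=1}^n\exp\left(\frac{2\mathcal R_k+3}{\kappa_k}\right). \tag{2}
$$
The exponential of a sum is thus replaced by a sum of exponentials. Consequently, if all windows have $\kappa_k\ge\kappa>0$ and $\mathcal R_k,\tilde{\mathcal R}_k\le r$, then
$$
\Pi\le\Lambda_\kappa(r)\,\frac{\mathcal R+\tilde{\mathcal R}}2 \tag{3}
$$
however long the process lasts. The smallest constant $\Lambda_\kappa(r)$ valid for all such processes and currents obeys
$$
1\le\Lambda_\kappa(r)\le\frac{25}{\kappa}\,e^{(2r+3)/\kappa}, \tag{4}
$$
and its two limits are
$$
\Lambda_\kappa(r)=1+O\big((r/\kappa)^{1/3}\big)\quad(r\to0),\qquad
\ln\Lambda_\kappa(r)=\frac{2r}{\kappa}+O(\ln r)\quad(r\to\infty,\ \kappa\text{ fixed}). \tag{5}
$$
In particular, the coefficient 2 in Eq. (2) cannot be lowered.

## 2. Setup

We use the framework of [7] and add a division of the trajectory into windows.

### 2.1 Dynamics and currents

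A Markov process $x(t)$, in discrete or continuous time, is driven by a protocol $\lambda(t)$. Time reversal acts on states and parameters through a parity operation $\epsilon$. The reverse process is driven by $\epsilon\lambda(T-t)$. Both initial distributions are arbitrary.

Let $P$ be the law of the forward trajectory $\Gamma$. Let $Q$ assign to $\Gamma$ the probability that the reverse process produces $\tilde\Gamma=\{\epsilon x(T-t)\}$. The Markov property is preserved by time reversal, so both $P$ and $Q$ are Markov. The quantities in Eq. (1) are the relative entropies
$$
\mathcal R=D(P\|Q),\qquad\tilde{\mathcal R}=D(Q\|P),
$$
which we assume finite.

A current is a pair of path functionals, $J_T=\mathcal F(\Gamma)$ in the forward process and $\tilde J_T=\tilde{\mathcal F}(\Gamma)$ in the reverse one, with $\tilde{\mathcal F}(\tilde\Gamma)=-\mathcal F(\Gamma)$. Therefore $\Pi=\Delta^2/V$, where
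$$
\Delta=E_P\mathcal F-E_Q\mathcal F,\qquad V=\mathrm{Var}_P\mathcal F+\mathrm{Var}_Q\mathcal F .
$$
A bound $\Pi\le C$ always means $\Delta^2\le CV$.

### 2.2 Windows, entropy production and memory

Choose times $0=t_0<\dots<t_n=T$. Write $x_k=x(t_k)$, and let $\Gamma_k$ be the trajectory on $[t_{k-1},t_k]$. We consider time-integrated currents,
$$
\mathcal F(\Gamma)=\sum_{k=1}^n f_k(\Gamma_k), \tag{6}
$$
with each $f_k$ square integrable under $P$ and $Q$. Work, heat and particle transfer have this form.

Let $\mathcal R_k$ be the relative entropy between the laws of $\Gamma_k$ under $P$ and under $Q$. Let $\mathcal B_k$ be the same quantity for the single state $x_k$. A tilde indicates that $P$ and $Q$ are exchanged, and a bar denotes the mean of the two versions.

Local detailed balance identifies the logarithmic ratio of conditional path probabilities with the entropy flow. Adding the change in Shannon entropy gives
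$$
\mathcal R_k=\Delta S_k+\mathcal B_k, \tag{7}
$$
where $\Delta S_k\ge0$ is the total entropy production in window $k$. The term $\mathcal B_k$ is the instantaneous asymmetry between the forward and reverse ensembles [20]. In a steady state it is the boundary term of [7].

We will need to merge windows. Put $s_k=\mathcal R_k-\mathcal B_k\ge0$ for $k<n$, and $s_n=\mathcal R_n$. Condition each $\Gamma_k$ on its final state and apply the chain rule for relative entropy. The relative entropy $\mathcal R_{ij}$ of the block $[t_i,t_j]$ is then
$$
\mathcal R_{ij}=\sum_{k=i+1}^js_k+\mathcal B_j\,\mathbf 1_{j<n},\qquad\text{so that}\qquad \mathcal R=\sum_{k=1}^ns_k. \tag{8}
$$
The same identities hold with tildes.

Memory is measured by the largest $\kappa_k\in[0,1]$ such that
$$
|\mathrm{Cov}_P(u,w)|\le(1-\kappa_k)\sqrt{\mathrm{Var}_Pu\;\mathrm{Var}_Pw}
$$
for all square-integrable $u=u(x_{k-1})$ and $w=w(x_k)$. We assume $\kappa_k>0$. No such assumption is made on the reverse process. Expanding the square gives
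$$
E_P(u-w)^2\ge\kappa_k\left[(E_Pu-E_Pw)^2+\mathrm{Var}_Pu+\mathrm{Var}_Pw\right]. \tag{9}
$$
The coefficient of a block is at least that of any window inside it. Indeed, the Markov property lets us replace $u$ and $w$ by their conditional expectations at the ends of that window. This preserves the covariance and does not increase the variances.

## 3. Main Result

### 3.1 Decomposition of hysteretic fluctuations

One cannot simply apply Eq. (1) to each window and add the results. Correlations between windows can make $\mathrm{Var}\,\mathcal F$ much smaller than $\sum_k\mathrm{Var}f_k$. We therefore use the martingale decomposition, a standard tool for Markov chains [21, 22] that has also been used for thermodynamic bounds [6].

For $k\ge1$ define
$$
M_k=E_P[\mathcal F\mid\Gamma_1,\dots,\Gamma_k],\qquad\tilde M_k=E_Q[\mathcal F\mid\Gamma_1,\dots,\Gamma_k],
$$
and set $M_0=E_P\mathcal F$ and $\tilde M_0=E_Q\mathcal F$. By Eq. (6) and the Markov property, $M_k$ and $\tilde M_k$ each equal $\sum_{l\le k}f_l$ plus a function of $x_k$.

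The increments $g_k=M_k-M_{k-1}$ and $\tilde g_k=\tilde M_k-\tilde M_{k-1}$ thus depend only on $\Gamma_k$. The $g_k$ are centred and orthogonal under $P$, and the $\tilde g_k$ are centred and orthogonal under $Q$. Hence
$$
V=\sum_{k=1}^nv_k,\qquad v_k=E_Pg_k^2+E_Q\tilde g_k^2. \tag{10}
$$
The current already accumulated cancels in the difference $U_k=M_k-\tilde M_k$. So $U_k$ is a function of $x_k$ alone, and
$$
U_0=\Delta,\qquad U_n=0,\qquad U_k-U_{k-1}=g_k-\tilde g_k. \tag{11}
$$

We must limit how fast $U_k$ can travel from $\Delta$ to $0$. Its mean under $P$ is unsuitable for this purpose, because $\tilde g_k$ may be huge on paths that are rare under $Q$. We follow its median instead.

### 3.2 Bound for a single window

Let $m_k$ be a median of $U_k$ under $P$. We claim that
$$
|m_k-m_{k-1}|\le\sqrt{v_k}\,\exp\left(\frac{\mathcal R_k+3/2}{\kappa_k}\right). \tag{12}
$$
Changing the sign of $\mathcal F$ if necessary, we may suppose that $d=m_k-m_{k-1}>0$.

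The first step is a level-set argument, of the kind used for Cheeger inequalities. For $m_{k-1}<z<m_k$ we have
$$
a\equiv P(U_{k-1}>z)\le\tfrac12\le P(U_k>z)\equiv b .
$$
Apply Eq. (9) to the indicators of these two events. Exactly one of them occurs with probability at least
$$
\kappa_k(a+b-2ab)=\frac{\kappa_k}2\left[1+(1-2a)(2b-1)\right]\ge\frac{\kappa_k}2 .
$$
On a given trajectory, the levels $z\in(m_{k-1},m_k)$ for which this happens have total length at most $\min(d,|U_k-U_{k-1}|)$. Integrating over $z$ and using Eq. (11) gives
$$
\frac{\kappa_k}2\le E_P\min\left(1,\frac{|g_k-\tilde g_k|}d\right)\le y_P+E_P\,\xi. \tag{13}
$$
Here we have introduced
$$
\xi=\min\left(1,\frac{|\tilde g_k|}d\right),\qquad y_P^2=\frac{E_Pg_k^2}{d^2},\qquad y_Q^2=\frac{E_Q\tilde g_k^2}{d^2},\qquad y^2=y_P^2+y_Q^2=\frac{v_k}{d^2}.
$$
If $y\ge1$, Eq. (12) is immediate. If $y=0$, then $\xi$ vanishes almost surely under $Q$, hence under $P$, which contradicts Eq. (13). So let $0<y<1$, and set $\mu=2\ln(1/y)$.

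The second step transfers the average of $\xi$ from $P$ to $Q$. Since $\xi$ depends only on $\Gamma_k$, the Donsker–Varadhan inequality [23] reads
$$
\mu E_P\,\xi\le\mathcal R_k+\ln E_Q\,e^{\mu\xi}.
$$
For $0\le\xi\le1$ the power series gives $e^{\mu\xi}\le1+\mu\xi+(e^\mu-1)\xi^2$. Also $E_Q\xi\le y_Q$ and $E_Q\xi^2\le y^2$, so that
$$
E_Q\,e^{\mu\xi}\le2-y^2+\mu y_Q .
$$
Now multiply Eq. (13) by $\mu$. Using $\ln(2+z)\le\ln2+z/2$ and $y_P+y_Q/2\le\sqrt5\,y/2$, we obtain
$$
\kappa_k\ln\frac1y\le\mathcal R_k+\ln2+\sqrt5\,y\ln\frac1y-\frac{y^2}2 .
$$
Because $y^2/2\ge y/4-1/32$, the last two terms are at most
$$
\max_{y>0}\;y\left(\sqrt5\ln\frac1y-\frac14\right)+\frac1{32}=\sqrt5\,e^{-1-1/(4\sqrt5)}+\frac1{32}<0.77 .
$$
Thus $\kappa_k\ln(1/y)\le\mathcal R_k+3/2$, which is Eq. (12).

### 3.3 Extensive uncertainty bound

By Eq. (11), $m_0=\Delta$ and $m_n=0$. Summing Eq. (12) over the windows and applying the Cauchy–Schwarz inequality gives
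$$
\Delta^2\le\Big(\sum_kv_k\Big)\sum_k\exp\left(\frac{2\mathcal R_k+3}{\kappa_k}\right).
$$
Together with Eq. (10), this proves Eq. (2).

To obtain a linear bound, suppose that $\kappa_k\ge\kappa$ and $\mathcal R_k\le r$ for all $k$. Merge the windows from left to right, closing a block whenever the next window would bring its sum of $s_k$ above $\kappa/2$.

Any two consecutive blocks then have a combined sum above $\kappa/2$. By Eq. (8) there are at most $1+4\mathcal R/\kappa$ blocks. Each block is either a single window or has a sum of at most $\kappa/2$. Since $\mathcal B_j\le\mathcal R_j\le r$, in both cases $\mathcal R_{ij}\le r+\kappa/2$. Applying Eq. (2) to the blocks yields
$$
\Pi\le e\left(1+\frac{4\mathcal R}\kappa\right)e^{(2r+3)/\kappa}. \tag{14}
$$

If $\bar{\mathcal R}\ge1$, then $\mathcal R\le2\bar{\mathcal R}$ shows that the prefactor in Eq. (14) is at most $9e\bar{\mathcal R}/\kappa<25\bar{\mathcal R}/\kappa$. If $\bar{\mathcal R}\le1$, Eq. (1) gives $\Pi\le(e-1)\bar{\mathcal R}$. This proves Eq. (3) with the upper bound in Eq. (4).

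For small $r$, Appendix A proves the stronger estimate
$$
\Lambda_\kappa(r)\le\frac{(1+4\eta)^2(1+212\eta^2)}{(1-\eta)^2}\qquad\text{when}\qquad\eta\equiv(r/\kappa)^{1/3}\le\frac1{10}. \tag{15}
$$
The lower bounds that complete Eqs. (4) and (5) are proved in section 5.2.

## 4. Applications

### 4.1 Isothermal work

Suppose the system is coupled to one reservoir at inverse temperature $\beta$, and that both processes start in equilibrium. Then $\mathcal R+\tilde{\mathcal R}=\beta\langle W_T+\tilde W_T\rangle$, where $W_T$ is the work [7]. Taking the work as the current in Eq. (3) gives
$$
\mathrm{Var}(W_T)+\mathrm{Var}(\tilde W_T)\ge\frac{2\langle W_T+\tilde W_T\rangle}{\beta\,\Lambda_\kappa(r)}. \tag{16}
$$
At fixed $r$ and $\kappa$, the work fluctuations must therefore grow in proportion to the hysteresis. The lower bound supplied by Eq. (1) instead tends to zero as the hysteresis grows. For $\Lambda=1$, equality in Eq. (16) is the fluctuation–dissipation relation of slow driving [24], summed over the two directions.

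### 4.2 Steady and periodic states far from equilibrium

Start both processes in their steady states, or in their periodic states at corresponding phases. Use windows of equal length $\tau$, a multiple of the period in the periodic case. Then Eq. (7) becomes $\mathcal R_k=\sigma\tau+\mathcal B$, and $\kappa_k=\kappa(\tau)$ is the same for every window. For an irreducible aperiodic finite chain, $\kappa(\tau)$ approaches one exponentially fast.

Define $\langle j\rangle=\lim\langle J_T\rangle/T$ and $\mathrm{Var}(j)=\lim\mathrm{Var}(J_T)/T$. Dividing Eq. (2) by $T=n\tau$ and letting $n\to\infty$ gives
$$
\frac{\langle j+\tilde j\rangle^2}{\mathrm{Var}(j)+\mathrm{Var}(\tilde j)}\le\inf_\tau\frac1\tau\exp\left(\frac{2(\sigma\tau+\mathcal B)+3}{\kappa(\tau)}\right). \tag{17}
$$
In the same limit, Eq. (3) becomes
$$
\frac{\langle j+\tilde j\rangle^2}{\mathrm{Var}(j)+\mathrm{Var}(\tilde j)}\le\Lambda_{\kappa(\tau)}(r)\,\frac{\sigma+\tilde\sigma}2,\qquad r=\max(\sigma\tau+\mathcal B,\ \tilde\sigma\tau+\tilde{\mathcal B}). \tag{18}
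$$
In [7] this inequality was obtained, with prefactor one, only within linear response. Equation (18) holds at any distance from equilibrium, and Eq. (15) recovers that result as $r/\kappa\to0$.

When the two processes and their currents coincide, as for undriven inertial dynamics without odd fields, Eq. (18) reads $\langle j\rangle^2/\mathrm{Var}(j)\le\Lambda\sigma/2$. Thus $\Lambda$ limits how strongly the original uncertainty relation can be violated.

## 5. Illustrations

We first evaluate the bound for an inertial particle. We then give examples that establish its optimality and the need for its ingredients.

### 5.1 Charged particle in a magnetic field

A particle of unit mass moves in a plane under a constant force $F$, with friction $\gamma$ and cyclotron frequency $\omega$. In complex notation its velocity obeys
$$
dv=[F-(\gamma+i\omega)v]\,dt+\sqrt{2\gamma/\beta}\;(dB_1+i\,dB_2),
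$$
with independent Brownian motions $B_1$ and $B_2$. The steady state is Gaussian, with mean $u=F/(\gamma+i\omega)$ and variance $1/\beta$ per component. The reverse process has mean $\tilde u=F/(\gamma-i\omega)$. Hence
$$
\sigma=\frac{\beta\gamma|F|^2}{\gamma^2+\omega^2},\qquad\mathcal B=\frac\beta2|u+\tilde u|^2=\frac{2\gamma\sigma}{\gamma^2+\omega^2}\le\frac{2\sigma}\gamma .
$$
For jointly Gaussian vectors the maximal correlation is attained by linear functions [25], so $\kappa(\tau)=1-e^{-\gamma\tau}$. Choosing $\tau=2/\gamma$ in Eq. (17) gives
$$
\frac{\langle j+\tilde j\rangle^2}{\mathrm{Var}(j)+\mathrm{Var}(\tilde j)}\le17\,\gamma\,e^{9.3\,\sigma/\gamma}. \tag{19}
$$
This holds for every field strength and every time-integrated current of the velocity, however nonlinear. At zero field, Van Vu et al. [6] found currents whose precision grows exponentially in $\sigma/\gamma$. Equation (19) shows that faster than exponential growth is impossible.

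### 5.2 Two-channel pump

In the remaining examples we specify $P$ and $Q$ directly. Any pair of mutually absolutely continuous Markov laws fits section 2.1: the sign of an odd parameter selects between the dynamics of $P$ and that of the time reverse of $Q$.

A particle is carried from site $0$ to site $1$ in $m$ steps, each of which is a window. The sequence of sites is a Markov chain with the same law under $P$ and $Q$, fixed by
$$
P(x_k=1)=p_k=\frac km,\qquad P(x_{k-1}=1,\,x_k=0)=\kappa\,p_{k-1}(1-p_k).
$$
The covariance of $x_{k-1}$ and $x_k$ is $(1-\kappa)p_{k-1}(1-p_k)$. Since $p_{k-1}\le p_k$, their correlation is at most $1-\kappa$, and since they are binary, $\kappa_k\ge\kappa$. The probability of a jump in step $k$ is
$$
\phi_k=2\kappa\,p_{k-1}(1-p_k)+\frac1m\le\frac\kappa2+\frac1m .
$$

Each jump independently uses one of two channels, A or B. Channel A has probability $1-\theta$ under $P$ and $\theta$ under $Q$, where $\theta=1/(1+e^K)$ and $K>0$. Thus
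$$
\mathcal R_k=\tilde{\mathcal R}_k=\phi_kK\tanh(K/2).
$$

Let the current be the net transfer through channel A. The net transfer through both channels is exactly one. Given the sequence of sites, the current therefore has mean $1-\theta$ under $P$ and $\theta$ under $Q$. In both cases its conditional variance is $\theta(1-\theta)$ times the number of jumps. With $N=\sum_k\phi_k$ we find
$$
\Pi=\frac{2\sinh^2(K/2)}N,\qquad\bar{\mathcal R}=NK\tanh(K/2),\qquad\frac\Pi{\bar{\mathcal R}}=\frac{\sinh K}{N^2K}. \tag{20}
$$

For $m=1$ we have $N=1$, and the ratio exceeds one for every $K$. Taking $K$ small enough proves $\Lambda_\kappa(r)\ge1$ for all $r>0$.

For $r>1$, choose $K=2(r-1)/\kappa$ and $m=\lceil K\rceil$. Then $\mathcal R_k\le(\kappa/2+1/m)K\le r$ and $N\le m\kappa/2+1\le r+1$. Hence
$$
\Lambda_\kappa(r)\ge\frac{\sinh K}{(r+1)^2K},\qquad K=\frac{2(r-1)}\kappa. \tag{21}
$$
Together with Eqs. (4) and (15), this completes the proof of Eq. (5).

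The stroke can be repeated from site to site around a ring. The repetitions are independent, so they multiply $\Pi$ and $\bar{\mathcal R}$ by the same factor. Both lower bounds therefore persist for arbitrarily long periodic processes.

### 5.3 Necessity of the ingredients

*Decay of correlations.* Let a particle advance deterministically by one site per step on a ring of $L$ sites, starting from the uniform distribution. Give one link the two channels of section 5.2, and count the passages through A. Then $\mathcal B=0$ and $\sigma=\tilde\sigma=K\tanh(K/2)/L$ per step. The precision per step is $2\sinh^2(K/2)/L$.

At any fixed $\sigma>0$ we have $K\ge L\sigma$, so this precision diverges as $L\to\infty$. No function of the entropy production per step, or per period, can bound it.

*The boundary term.* Consider a stationary two-state chain. Under $P$, the transitions $0\to1$ and $1\to0$ have probabilities $\theta$ and $1/2$. Under $Q$ these are exchanged. Let $\mathcal F$ count the steps that end in state $1$.

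As $\theta\to0$, we have $\kappa(1)=1/2+\theta$ and $\sigma=\tilde\sigma\to\ln2$. The means per step differ by an amount tending to one, while each variance per step is asymptotic to $6\theta$. The precision diverges although dissipation and memory remain bounded. Hence $\mathcal B$, which grows as $\ln(1/\theta)$, cannot be dropped from Eq. (17).

*Additivity.* Repeat the one-step pump $n$ times, and let $\mathcal F$ indicate whether channel A was used in most of the repetitions. Both variances vanish exponentially in $n$, while $\Delta\to1$. Hence no linear bound holds for general path functionals. This is why the tight bounds [10–14], which apply to such functionals, cannot be extensive.

## 6. Conclusion

For time-integrated currents, the exponential in the hysteretic uncertainty relation needs to contain only the irreversibility of one correlation time. The dependence on the total dissipation is linear, for any protocol and at any distance from equilibrium. This gives long-time bounds for steady and periodic states and a fluctuation–dissipation inequality for work. The optimal prefactor is determined to leading order at weak dissipation and in its exponential rate at strong dissipation.

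The numerical constants at intermediate $r$ are not optimized. For processes with little total dissipation, Eq. (1) and its tight forms remain better. Our proof that the rate $2/\kappa$ is optimal uses time-dependent driving and an odd parameter, and narrower classes of dynamics may admit a smaller rate. Finally, $r$ grows with the size of a many-body system, and it would be interesting to localize the bound in space as well as in time.

## Appendix A. The prefactor at weak dissipation

We prove Eq. (15). Assume $\kappa_k\ge\kappa$ and $\mathcal R_k,\tilde{\mathcal R}_k\le r$, with $0<\eta=(r/\kappa)^{1/3}\le1/10$. Note that $r\le\eta^3$. The plan is to replace medians by clipped means and to use blocks that contain many windows but little dissipation.

**Clipped means.** Set $\delta=4er/\kappa=4e\eta^3<1/2$. For $0<k<n$, let $I_k$ be the closed interval between a $\delta$-quantile and a $(1-\delta)$-quantile of $U_k$ under $P$. Let $\varphi_k$ be the projection onto $I_k$, and define
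$$
c_k=E_P\,\varphi_k(U_k),\qquad\varsigma_k^2=\mathrm{Var}_P\,\varphi_k(U_k).
$$
Then $P(U_k\notin I_k)\le2\delta$. Moreover, $\varphi_k(U_k)$ puts mass at least $\delta$ on each end of $I_k$, so $\varsigma_k^2\ge\delta|I_k|^2/2$. For $k=0,n$, take $I_k$ to be the single value of $U_k$. Thus $c_0=\Delta$, $c_n=0$ and $\varsigma_0=\varsigma_n=0$.

Let $\Sigma_k$ be the logarithm of the likelihood ratio of $P$ to $Q$ for $\Gamma_k$. The function $\Sigma_k-1+e^{-\Sigma_k}$ is nonnegative, has mean $\mathcal R_k$ under $P$, and exceeds $1/e$ when $\Sigma_k>1$. Hence $P(\Sigma_k>1)\le er$. On the complementary event the likelihood ratio is at most $e$, so
$$
E_P\left[(g_k-\tilde g_k)^2\,\mathbf 1_{\Sigma_k\le1}\right]\le\left(\sqrt{E_Pg_k^2}+\sqrt{e\,E_Q\tilde g_k^2}\right)^2\le(1+e)v_k .
$$
Apply Eq. (9) to $\varphi_k(U_{k-1})$ and $\varphi_k(U_k)$. Their difference is bounded both by $|g_k-\tilde g_k|$ and by $|I_k|$. Therefore
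$$
\kappa\varsigma_k^2\le(1+e)v_k+er|I_k|^2\le(1+e)v_k+\frac\kappa2\varsigma_k^2,
$$
and consequently
$$
\varsigma_k^2\le\frac{8v_k}\kappa. \tag{A.1}
$$

**One block.** Let $p$ and $q$ be the densities of the trajectory on $[t_i,t_j]$ under $P$ and $Q$. We compare both with their geometric mean, as in Hellinger-distance bounds on moments [26]. Define
$$
A=\{U_i\in I_i,\ U_j\in I_j\},\qquad Z=\int_A\sqrt{pq},\qquad w=\frac{\mathbf 1_A\sqrt{pq}}Z,\qquad\chi=Z^{-2}-1 .
$$
Since $\int w^2/p\le Z^{-2}$, the Cauchy–Schwarz inequality gives $|E_wf-E_Pf|\le\sqrt{\chi\,\mathrm{Var}_Pf}$ for every square-integrable function $f$ of the block. The same holds with $Q$ in place of $P$.

On $A$ we have $\varphi_j(U_j)-\varphi_i(U_i)=\sum_{k=i+1}^j(g_k-\tilde g_k)$. Average this identity with $w$. Compare the average of $\sum\tilde g_k$ with its value under $Q$, and the other three averages with their values under $P$. This yields
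$$
|c_j-c_i|\le\sqrt\chi\left[\Big(2\sum_{k=i+1}^jv_k\Big)^{1/2}+\varsigma_i+\varsigma_j\right].
$$
Summing over any division into blocks, and using Cauchy–Schwarz again, gives
$$
|\Delta|\le\Big(\sum_{\rm blocks}\chi\Big)^{1/2}\left[\sqrt{2V}+2\Big(\sum_{\rm cuts}\varsigma_k^2\Big)^{1/2}\right], \tag{A.2}
$$
where the cuts are the block boundaries with $0<k<n$.

To estimate $Z$ we use $(\sqrt p-\sqrt q)^2\le\frac14(p-q)\ln(p/q)$, which is equivalent to $|\tanh z|\le|z|$. For the block it gives $1-\int\sqrt{pq}\le\bar{\mathcal R}_{ij}/4$. For the state $x_k$ at a cut, it gives, together with the triangle inequality,
$$
\sqrt{Q(U_k\notin I_k)}\le\sqrt{P(U_k\notin I_k)}+\sqrt{\bar{\mathcal B}_k/2}\le\sqrt{2\delta}+\sqrt{r/2}.
$$
Removing the event $U_k\notin I_k$ therefore reduces $\int\sqrt{pq}$ by at most
$$
\sqrt{P(U_k\notin I_k)\,Q(U_k\notin I_k)}\le(8e+2\sqrt e)\,\eta^3<26\eta^3 .
$$
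If $\nu\in\{0,1,2\}$ of the two ends of the block are cuts, it follows that
$$
1-Z\le\frac{\bar{\mathcal R}_{ij}}4+26\,\nu\,\eta^3. \tag{A.3}
$$

**Choice of blocks.** Let $S_k=\sum_{l\le k}\bar s_l$, so that $S_n=\bar{\mathcal R}$. Draw $\zeta$ uniformly from $[0,\eta)$. Place a cut at $k$, for $0<k<n$, whenever $(S_{k-1},S_k]$ meets the lattice $\zeta+\eta\mathbb Z$. This has probability $\bar s_k/\eta\le r/\eta$. The expected number of cuts is thus at most $\bar{\mathcal R}/\eta$, and Eq. (A.1) gives
$$
E_\zeta\sum_{\rm cuts}\varsigma_k^2\le\frac r\eta\cdot\frac{8V}\kappa=8\eta^2V. \tag{A.4}
$$

In each block the sum of $\bar s_k$ is at most $\eta+r$, so $\bar{\mathcal R}_{ij}\le\eta+2r$ by Eq. (8). Equation (A.3) then gives $1-Z\le\eta/4+53\eta^3\le\eta$. In particular $Z>0$ and $\chi\le2(1-Z)/(1-\eta)^2$.

By Eqs. (8) and (A.3), $\sum_{\rm blocks}(1-Z)$ is at most $\bar{\mathcal R}/4$ plus $52\eta^3+r/4\le53\eta^3$ for each cut. Hence
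$$
E_\zeta\sum_{\rm blocks}\chi\le\frac{\bar{\mathcal R}\,(1+212\eta^2)}{2(1-\eta)^2}. \tag{A.5}
$$
Finally, average Eq. (A.2) over $\zeta$, apply Cauchy–Schwarz, and insert Eqs. (A.4) and (A.5):
$$
\Delta^2\le\frac{\bar{\mathcal R}\,(1+212\eta^2)}{2(1-\eta)^2}\cdot2V(1+4\eta)^2 .
$$
This is Eq. (15).

## Bibliography

[1] A. C. Barato and U. Seifert, Phys. Rev. Lett. **114**, 158101 (2015).

[2] T. R. Gingrich, J. M. Horowitz, N. Perunov and J. L. England, Phys. Rev. Lett. **116**, 120601 (2016).

[3] A. C. Barato and U. Seifert, Phys. Rev. X **6**, 041053 (2016).

[4] H.-M. Chun, L. P. Fischer and U. Seifert, arXiv:1903.06480.

[5] P. Pietzonka, Phys. Rev. Lett. **128**, 130606 (2022).

[6] T. Van Vu, V. T. Vo, R. Bao and K. Saito, arXiv:2608.20013.

[7] K. Proesmans and J. M. Horowitz, J. Stat. Mech. (2019) 054005; arXiv:1902.07008.

[8] Y. Hasegawa and T. Van Vu, Phys. Rev. Lett. **123**, 110602 (2019).

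[9] P. P. Potts and P. Samuelsson, arXiv:1904.04913.

[10] A. M. Timpanaro, G. Guarnieri, J. Goold and G. T. Landi, Phys. Rev. Lett. **123**, 090604 (2019).

[11] G. Falasco, M. Esposito and J.-C. Delvenne, New J. Phys. **22**, 053046 (2020).

[12] T. Nishiyama and I. Sason, Entropy **22**, 563 (2020).

[13] G. Francica, arXiv:2109.05505.

[14] A. M. Timpanaro, arXiv:2407.10390.

[15] K. Proesmans and C. Van den Broeck, EPL **119**, 20001 (2017).

[16] A. C. Barato, R. Chetrite, A. Faggionato and D. Gabrielli, arXiv:1810.11894.

[17] T. Van Vu and Y. Hasegawa, Phys. Rev. E **100**, 032130 (2019).

[18] T. Koyuk and U. Seifert, Phys. Rev. Lett. **125**, 260604 (2020).

[19] P. E. Harunari, C. E. Fiore and K. Proesmans, arXiv:2004.03667.

[20] R. Kawai, J. M. R. Parrondo and C. Van den Broeck, Phys. Rev. Lett. **98**, 080602 (2007).

[21] S. Sethuraman and S. R. S. Varadhan, arXiv:math/0404231.

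[22] M. Peligrad, arXiv:1012.6000.

[23] M. D. Donsker and S. R. S. Varadhan, Commun. Pure Appl. Math. **28**, 1 (1975).

[24] T. Speck and U. Seifert, Phys. Rev. E **70**, 066112 (2004).

[25] A. N. Kolmogorov and Yu. A. Rozanov, Theory Probab. Appl. **5**, 204 (1960).

[26] T. Nishiyama, *A tight lower bound for the Hellinger distance with given means and variances*, arXiv:2010.13548.
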